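\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{{\bf x}}
\newcommand{\XX}{\widetilde{\bf x}}
\newcommand{\x}{\widetilde x}
\newcommand{\y}{\widetilde y}
\newcommand{\z}{\widetilde z}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\title{The planar quadratic vector fields with an integrable Kahan discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all quadratic vector fields in the plane whose Kahan map has zero algebraic entropy for every step size. Up to affine equivalence they form six families. For any other field, the number of step sizes with zero entropy is bounded by an absolute constant. This extends Zander's classification from homogeneous fields with three invariant lines to the full twelve-dimensional space of quadratic fields.
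\end{abstract}

\maketitle

\section{Introduction}

Consider a differential equation
\[
\dot\X=f(\X)=Q(\X)+B\X+{\bf c},\qquad \X=(x,y)\in\C^2,
\]
where $Q$ is a pair of quadratic forms with polarization $Q(\X,\XX)$. Kahan's method \cite{K} with step $2\ep$ replaces it by
\begin{equation}\label{kahan}
\frac{\XX-\X}{2\ep}=Q(\X,\XX)+\frac12B(\X+\XX)+{\bf c}.
\end{equation}
The solution is $\XX=\phi_\ep(\X)=\X+2\ep(I-\ep f'(\X))^{-1}f(\X)$. We call $\ep$ \emph{admissible} if neither of the polynomials $\det(I\pm\ep f'(\X))$ vanishes identically. This excludes finitely many values. For admissible $\ep$, the map $\phi_\ep$ is birational, with inverse $\phi_{-\ep}$. We call it \emph{integrable} if its dynamical degree $\lambda_1=\lim_m(\deg\phi_\ep^m)^{1/m}$ equals $1$. A map with a nonconstant rational integral, or with an invariant pencil of curves, is integrable in this sense.

Rational integrals of $\phi_\ep$ are known for cubic Hamiltonians \cite{CMOQ13}, for quadratic Hamiltonians with a linear Poisson tensor \cite{CMMOQ14,CMOQ19,PS}, and for the reduced Nahm systems \cite{PPS,PZ,CMMOQ17}. Zander \cite{Z} classified the integrable Kahan maps of homogeneous fields with an integral $\ell_1^{\gamma_1}\ell_2^{\gamma_2}\ell_3^{\gamma_3}$, where the $\ell_i$ are pairwise independent linear forms and the $\gamma_i$ are real. As far as we know, non-integrability outside this class has been studied only for particular systems. Inhomogeneous deformations of the Nahm systems are considered in \cite{PSZ,SST}, and isochronous centers in \cite{MP}. In \cite{PSZ} and \cite{MP}, the non-integrability statements rest on numerical evidence.

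We solve the classification problem with no restriction on $f$. Put $J\nabla H=(H_y,-H_x)$.

\begin{thm}\label{main}
The Kahan map $\phi_\ep$ is integrable for all admissible $\ep$ if and only if an affine change of coordinates brings $f$ to one of the following forms:
\begin{enumerate}
\item[(i)] $\dot x=g_1(x)$, $\dot y=g_2(x,y)$, with $\deg g_1,\deg g_2\le2$;
\item[(ii)] $\dot\X=\ell(\X)J\nabla H(\X)$, with $\deg\ell\le1$ and $\deg H\le2$;
\item[(iii)] $\dot x=y$, $\dot y=xy+c_0$, with $c_0\ne0$;
\item[(iv)] $\dot\X=J\nabla H(\X)$, with $\deg H\le3$;
\item[(v)] $\dot x=xy$, $\dot y=-y^2+c_0x+c_1x^2$;
\item[(vi)] $\dot x=xy$, $\dot y=-y^2+xy+x^2$.
\end{enumerate}
There is an absolute constant $N$ such that, for every other $f$, the degrees of $\phi_\ep^m$ grow exponentially for all admissible $\ep$ with at most $N$ exceptions.

In cases (i)--(iii) the degrees grow at most linearly. For the remaining fields of the list they grow quadratically, for all $\ep$ outside a countable set.
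\end{thm}

Fields of type (i) will be called \emph{triangular}. Zander's cases $(\gamma_1,\gamma_2,\gamma_3)=(\alpha,1,-1)$, $(1,1,0)$, $(1,1,1)$, $(1,1,2)$, $(1,2,3)$ belong to (i), (ii), (iv), (v), (vi), respectively. We have not found family (iii) in the literature. The maps in (v) occur in \cite{PSZ}, where they are presented as adjusted Kahan maps.

The main content of the theorem is that the list is complete. As in \cite{Z}, we follow the orbits of the singularities, but here explicit formulas for these orbits are not available. Instead, we identify the singularities with the roots of a binary cubic and show that a short orbit forces a normal form of $f$. The integrable cases are treated in Section \ref{sec:int}, and the examples of \cite{PSZ,SST,MP} in Section \ref{sec:ex}. We do not compute $N$ or determine the exceptional step sizes.

\section{Preliminary results}

\subsection{Birational maps of surfaces}

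We use three known results.

\begin{thm}\label{known}\quad
\begin{enumerate}
\item[(a)] {\rm(Diller, Favre \cite{DF})} A birational map of $\PP^2$ that preserves a pencil of curves has $\lambda_1=1$. If the curves are rational, the degrees of its iterates grow at most linearly.
\item[(b)] {\rm(Gizatullin \cite{G}; see also \cite{DF} and \cite[Theorem 3.1]{CD})} Let $\psi$ be an automorphism of a smooth projective rational surface, with $\lambda_1=1$. Suppose that no power of $\psi$ acts trivially on the Picard group. Then the degrees grow quadratically, and a power of $\psi$ preserves every fiber of a genus one fibration over $\PP^1$.
\item[(c)] {\rm(Xie \cite[Section 4]{X})} In a family of birational maps of $\PP^2$ over an irreducible variety, $\lambda_1$ is lower semicontinuous for the Zariski topology. In particular, the locus $\lambda_1=1$ is closed.
\end{enumerate}
\end{thm}

\subsection{Birational quadratic maps of $\PP^2$}

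We must allow infinitely near singularities, so we work in the Picard--Manin space (see \cite[Section 4]{BC}). It has a basis formed by the class $L$ of a line and the exceptional classes $e_s$, where $s$ runs over all proper and infinitely near points.

A quadratic birational map $\psi$ has three base points $p_1,p_2,p_3$, and its inverse has three base points $q_1,q_2,q_3$. The map induces a bijection $\psi_\bullet$ from the complement of $\{p_i\}$ to the complement of $\{q_i\}$. With a suitable numbering,
\begin{equation}\label{action}
\psi_*L=2L-\sum_je_{q_j},\qquad \psi_*e_{p_i}=L-\sum_{j\ne i}e_{q_j},\qquad \psi_*e_s=e_{\psi_\bullet(s)}\quad(s\ne p_1,p_2,p_3).
\end{equation}
This action is functorial, so the coefficient of $L$ in $\psi_*^mL$ is $d(m)=\deg\psi^m$. If $s$ lies over a point $s_0$ at which $\psi$ is regular, then $\psi_\bullet(s)$ lies over $\psi(s_0)$. The same holds for the lift of $\psi$ to any blow-up.

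The \emph{singular orbit} of $q_i$ is the sequence $q_i,\psi_\bullet(q_i),\dots$, stopped if it reaches a base point $p_{\sigma(i)}$. Its \emph{length} $n_i\le\infty$ is its number of points. The three orbits are disjoint, and $\sigma$ is an injective map defined on $\{i:n_i<\infty\}$. Set
\[
\rho=\sum_{C}\frac{|C|^2}{\sum_{i\in C}n_i},
\]
where $C$ runs over the cycles of $\sigma$. The following is a convenient form of the degree computations in \cite{BK,Dil,Z}.

\begin{prop}\label{rho}
If $\lambda_1(\psi)=1$, then $\rho\ge1$. If all three singular orbits are finite, then $\psi$ lifts to an automorphism of the surface obtained by blowing them up.
\end{prop}

\begin{proof}
Let $\mu_j(m)$ be the coefficient of $-e_{p_j}$ in $\psi_*^mL$, and let $g=d-\sum_j\mu_j$. By \eqref{action}, we have $d(m+1)=d(m)+g(m)$, and the coefficient of $-e_{q_i}$ in $\psi_*^{m+1}L$ is $g(m)+\mu_i(m)$. This coefficient is then transported along the orbit of $q_i$. The generating functions therefore satisfy
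\[
d=1+t(d+g),\qquad \mu_{\sigma(i)}=t^{n_i}(g+\mu_i),
\]
and $\mu_j=0$ if $j$ is not a value of $\sigma$. Hence $\sum_j\mu_j=Sg$, where
\[
S(t)=\sum_i\sum_{k\ge1}t^{\,n_i+n_{\sigma(i)}+\dots+n_{\sigma^{k-1}(i)}}
\]
and only terms with a finite exponent are included. Solving for $d$ gives
\[
d(t)=\frac{1+S(t)}{(1-t)(1+S(t))-t}.
\]
The numerator is positive on $[0,1)$. The denominator equals $1$ at $t=0$ and tends to $\rho-1$ as $t\uparrow1$. If $\rho<1$, then $d(t)$ has a pole in $(0,1)$, so $\lambda_1>1$.

Now suppose that the union $\Sigma$ of the orbits is finite. The span of $L$ and the $e_s$, $s\in\Sigma$, is invariant under $\psi_*$. The point $\psi_\bullet^j(q_i)$ has multiplicity one in $\psi_*^{j+1}L$. Thus $\Sigma$ is the set of all base points of the maps $\psi^{-m}$, $m\geq1$. In particular, with each point it contains all points below it, so it can be blown up. The Picard group of the resulting surface is invariant under $\psi_*$. Hence neither the lift of $\psi$ nor its inverse has a base point.
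\end{proof}

\section{The singularities of the Kahan map}

\subsection{Generic step size}

We regard \eqref{kahan} as defining a single map $\phi$ over the field $K$ of complex Puiseux series in $\ep$. This field is abstractly isomorphic to $\C$, so the preceding results apply to $\phi$. For each $m$, we have $\deg\phi_\ep^m\le\deg\phi^m$, with equality for all but finitely many $\ep$. Objects defined over $\C\subset K$ are called \emph{constant}, and \emph{reduction} means setting $\ep=0$. As a formal series,
\begin{equation}\label{expansion}
\phi^k(\X)=\X+2k\ep f(\X)+O(\ep^2).
\end{equation}
We call $Q$ \emph{radial} if $Q(\X)=\ell(\X)\X$ for a linear form $\ell$.

\begin{lemma}\label{auto}
Suppose that $\phi$ is quadratic, $\lambda_1(\phi)=1$, all singular orbits are finite, and $Q$ is not radial. Then $\deg\phi^m$ grows quadratically, and $f$ has a nonconstant rational integral. If moreover $n_1+n_2+n_3=9$, there is a nonzero $P\in\C[x,y]$ of degree at most $3$ with $f\cdot\nabla P=P\dv f$.
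\end{lemma}

\begin{proof}
Lift $\phi$ to an automorphism of the surface $Y$ from Proposition \ref{rho}. Suppose that $\phi^k$, $k\ge1$, acts trivially on $\operatorname{Pic}(Y)$. Then it is a projective transformation, determined by the images of four general points of $\C^2$. By \eqref{expansion}, it has a matrix $I+\ep A_1+O(\ep^2)$, and $2kf$ is the projective vector field defined by $A_1$. The quadratic part of such a field is radial, a contradiction.

By Theorem \ref{known}(b), the growth is quadratic and $h\circ\phi^k=h$ for some $k\geq1$ and some genus one fibration $h=h_1/h_2$. Choose the basis $h_1,h_2$ of the pencil so that its reductions exist and are linearly independent. To do this, normalize by a Pl\"ucker coordinate of least valuation. The lowest order term of $h\circ\phi^k=h$ then shows that the quotient of the reductions is an integral of $f$.

If nine points are blown up, then $H^0(Y,-K_Y)\ne0$. An eigenvector of $\phi$ in this space gives a form $\Omega=dx\wedge dy/\widehat P$ with $\deg\widehat P\le3$ and $\phi^*\Omega=\delta\Omega$. By adjunction, the poles of $\Omega$ are disjoint from a general fiber of $h$. So $\Omega/dh$ is a nonzero regular $1$-form on that fiber. An automorphism of a genus one curve multiplies such a form by a twelfth root of unity. Hence $\phi^{12k}$ preserves $\Omega$, that is,
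\[
\widehat P\circ\phi^{12k}=\widehat P\det D\phi^{12k}.
\]
Scale $\widehat P$ so that it has a nonzero reduction $P$, and take the lowest order term.
\end{proof}

\subsection{Base points}

Write $X=(x,y,z)$ for homogeneous coordinates. For a covector $a=(a_1,a_2)\in K^2$, let $S_a$ be the symmetric bilinear form with $S_a(X,X)=z^2\,a\cdot f(\X/z)$. Equations \eqref{kahan} say that all forms of the pencil
\[
M_a(X,\widetilde X)=\omega_a(X,\widetilde X)-2\ep S_a(X,\widetilde X),\qquad
\omega_a(X,\widetilde X)=(a\cdot\XX)z-(a\cdot\X)\z,
\]
vanish. The skew form $\omega_a$ has the kernel vector $v_a=(a_2,-a_1,0)$. Expanding the determinant gives $\det M_a=-2\ep\Delta(a)$, where
\[
\Delta=\Delta_0+4\ep^2\Delta_1,\qquad \Delta_0(a)=S_a(v_a,v_a),\qquad \Delta_1(a)=\det S_a .
\]
The binary cubics $\Delta_0,\Delta_1$ have complex coefficients, and $\Delta_0\equiv0$ exactly when $Q$ is radial. The field $f$ is triangular exactly when $S_a(v_a,\cdot)=0$ for some constant $a\neq0$.

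A \emph{root} means a zero of $\Delta$ in $\PP^1(K)$. If $\Delta\not\equiv0$, the constant roots are the common zeros of $\Delta_0$ and $\Delta_1$. For example, $a$ is a constant root if some line $a\cdot\X=\mathrm{const}$ is invariant, or if $\deg(a\cdot f)\le1$.

\begin{prop}\label{base}
Suppose that $f$ is not triangular. Then $\Delta\not\equiv0$ and $\phi$ is quadratic. For each root $a$, the equations $M_a(p_a,\cdot)=0$ and $M_a(\cdot,q_a)=0$ define two distinct points $p_a,q_a$. The $p_a$ are the proper base points of $\phi$, and the $q_a$ are those of $\phi^{-1}$. The number of base points over $p_a$, or over $q_a$, is the multiplicity of $a$. In \eqref{action}, the points $p_a$ and $q_a$ carry the same index.
\end{prop}

\begin{proof}
Suppose that $\Delta\equiv0$. Then $Q=\ell(\X)\X$. If $\ell=0$, then $f$ is affine and hence triangular. Otherwise take $\ell=x$, so that $\dot x=x^2+b_1x+b_2y+b_0$. Now $0=\Delta_1(1,0)=-b_2^2/4$, and $f$ is triangular again. Thus $\Delta\not\equiv0$.

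Suppose that a nonzero vector lies in both the left and the right kernel of $M_a$. It then lies in the kernels of $\omega_a$ and $S_a$. So $S_a(v_a,\cdot)=0$ and $\Delta_0(a)=\Delta_1(a)=0$. Hence $a$ is constant and $f$ is triangular, a contradiction. Therefore $M_a$ has rank two at every root, and $p_a\ne q_a$.

After independent linear changes of $X$ and $\widetilde X$, the pencil is spanned by $X^{\rm T}\widetilde X$ and $(AX)^{\rm T}\widetilde X$. By the rank condition, $A$ has one Jordan block for each eigenvalue. The map becomes $X\mapsto X\times AX$. The three possible Jordan forms give the three standard quadratic maps, with base points over the eigenvectors as stated.

Finally, the equation $M_a=0$ of rank two identifies the pencil of lines through $p_a$ with the pencil through $q_a$. Since \eqref{action} gives $\phi_*(L-e_{p_i})=L-e_{q_i}$, the indices agree.
\end{proof}

\subsection{Short singular orbits}

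In this subsection we assume that $f$ is not triangular, and that $Q$ is not of the form $\ell^2{\bf v}$ with a linear form $\ell$ and ${\bf v}\in\C^2$.

\begin{lemma}\label{short}
The maps $\phi$ and $\phi^{-1}$ have no common base point, so all $n_i\ge2$. If $n_i=2$ and $q_i$ lies over $q_a$, then $a$ is constant, and the singular orbit of $q_a$ is $(q_a,p_a)$.
\end{lemma}

\begin{proof}
We first show that if $p_a$ or $q_a$ lies at infinity, then $a\cdot Q=0$. The equation $M_a(p_a,\cdot)=0$ for $p_a=({\bf w},0)$ reads
\[
a\cdot Q({\bf w},\cdot)=0,\qquad a\cdot{\bf w}+\ep\,a\cdot B{\bf w}=0.
\]
Since $Q\ne\ell^2{\bf v}$, the discriminant of $a\cdot Q$ is a nonzero form in $a$ with complex coefficients. It vanishes at our $a$, so $a$ is constant. If $a\cdot Q\ne0$, then its kernel vector $\bf w$ can be taken constant too. This gives $a\cdot{\bf w}=a\cdot B{\bf w}=0$, so $f$ is triangular, which is excluded. The argument for $q_a$ is the same. As $a\cdot Q=0$ holds for at most one $a\in\PP^1$, the points $q_a,p_b$ cannot both lie at infinity when $a\ne b$.

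Suppose that $q_a=p_b=r$. Then $a\ne b$, so $r$ is a finite point. From $M_a(r,r)=M_b(r,r)=0$ we get $f(r)=0$. The kernel conditions give
\[
a(I+\ep f'(r))=0,\qquad b(I-\ep f'(r))=0,
\]
so $f'(r)$ has eigenvalues $\pm1/\ep$. But then $r$ is an isolated zero of $f$, hence constant, and its eigenvalues are constant. This contradiction shows that there is no common proper base point, and therefore no common base point at all.

If $n_i=2$, then $\phi(q_a)=p_b$ for some root $b$. Thus $M_c(q_a,p_b)=0$ for all $c$. We also have $M_c(p_b,q_a)=0$ for $c=a$ and $c=b$. If $a\ne b$, subtraction gives $\omega_c(q_a,p_b)=0$ for all $c$. Since one of the two points is finite, they coincide, which is impossible.

So $b=a$, and $\omega_a(p_a,q_a)=S_a(p_a,q_a)=0$. Also $S_a(p_a,p_a)=S_a(q_a,q_a)=0$. Therefore the conic $S_a=0$ contains the line through $p_a$ and $q_a$, and this line contains $v_a$. Hence $\Delta_0(a)=\Delta_1(a)=0$, and $a$ is constant. Since $\phi^{-1}$ is regular at $p_a$, the map $\phi$ is a local isomorphism at $q_a$, and $\phi_\bullet(q_a)=p_a$.
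\end{proof}

\begin{lemma}\label{const}
Let $a$ be a constant root whose point $q_a$ has a singular orbit of finite length $n$. Then there are affine coordinates, with $a=(1,0)$, in which $f$ has one of the forms
\begin{align}
\dot x&=xy, & \dot y&=\alpha y^2+\beta y+\gamma+x(c_0+c_1x+c_2y),\tag{A}\\
\dot x&=y, & \dot y&=xy+c_1x+c_0.\tag{B}
\end{align}
In case {\rm(B)}, $n=2$. In case {\rm(A)}, $n=2$ implies that $\alpha=-1$, $\gamma=0$ and $a$ is a simple root, while $n=3$ implies that $\alpha=-\frac12$, $\beta=0$.
\end{lemma}

\begin{proof}
Take $a=(1,0)$. Since $\Delta_0(a)=0$, we have $\dot x=(b_1x+b_2)y+g(x)$. Here $(b_1,b_2)\ne0$, because $f$ is not triangular. The condition $\Delta_1(a)=0$ says that $\dot x$ is divisible by $b_1x+b_2$ if $b_1\ne0$, and that $\deg g\le1$ if $b_1=0$. So we can arrange that $\dot x=xy$ or $\dot x=y$.

\smallskip
\emph{The case $\dot x=xy$.} Here $M_a=\x(z-\ep y)-x(\z+\ep\y)$, so $p_a=(0,1/\ep)$ and $q_a=(0,-1/\ep)$. The line $x=0$ is invariant, and $\phi$ acts on it by the M\"obius map $T$ defined by
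\[
\y-y=2\ep\alpha y\y+\ep\beta(y+\y)+2\ep\gamma.
\]
The only base point of $\phi$ on this line is $p_a$.

If $n=2$, then $T(q_a)=p_a$. This reads $1=-\alpha+\ep^2\gamma$, so $\alpha=-1$ and $\gamma=0$. The root is then simple, since $\Delta_0(1,t)=(\alpha-1)t+O(t^2)$.

If $n=3$, then $T(q_a)=T^{-1}(p_a)$. With $s=1/\ep-2\ep\gamma$ and $\kappa=1+2\alpha$, this reads
\[
[-s-\beta:\kappa-\ep\beta]=[s-\beta:\kappa+\ep\beta],
\]
that is, $s\kappa+\ep\beta^2=0$. Hence $\kappa=\beta=0$.

\smallskip
\emph{The case $\dot x=y$.} Here $p_a=[\ep:-1:0]$ and $q_a=[\ep:1:0]$. The quadratic part $Q_2=k_0x^2+k_1xy+k_2y^2$ of $\dot y$ is nondegenerate, since $Q\ne\ell^2{\bf v}$. Thus $\phi$ acts on the line at infinity by the involution $Q_2(\X,\XX)=0$, and $p_a$ is the only base point on this line. The orbit of $q_a$ can be finite only if the involution takes $q_a$ to $p_a$. Then $n=2$ and $k_0\ep^2=k_2$, so $k_0=k_2=0$. A scaling and a shift of $x$ give (B).
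\end{proof}

\subsection{Scaling limits}\label{sec:limit}

Let $f$ be any non-triangular field. Suppose that, after rescaling $x$ and $y$ by powers of $\ep$, the Kahan equations have coefficients in $\C[\ep]$. Suppose also that the reduced pencil has nonzero determinant and no member of rank less than two. It then defines a quadratic map $\phi_0$ over $\C$.

Roots reduce to roots, and kernels reduce to kernels. So the proper base points of $\phi_0^{\pm1}$ are exactly the reductions of the proper base points of $\phi^{\pm1}$. Moreover, if a point $s$ reduces to a point $s_0$ where $\phi_0$ is regular, then $\phi$ is regular at $s$, and $\phi(s)$ reduces to $\phi_0(s_0)$. Thus a singular orbit of $\phi$ cannot end before the reduced orbit meets a base point of $\phi_0$.

\begin{lemma}\label{limit}
Suppose that $f$ is not triangular, $Q$ is not radial, and
\[
Q=\big(kx^2+y(\cdots),\ y(lx+\mathrm{const}\cdot y)\big).
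\]
In the coordinates $(\ep x,\ep y)$, some proper base point of $\phi^{-1}$ reduces to $[1:0:-l]$. If its singular orbit has finite length $n$, then $l=-(\nu-1)k$ for an integer $\nu$ with $1\le\nu\le n$.
\end{lemma}

\begin{proof}
The reduced map $\phi_0$ is the Kahan map of $Q$ with $\ep=1$. Its pencil has determinant $-2\Delta_0\not\equiv0$. Each member has rank at least two: in coordinates with $a=(1,0)$, its minor in the variables $x,z$ equals $1$.

For $y=0$, the equations of $\phi_0$ are $\y(z-lx)=0$ and, once $\y=0$, $\x z-x\z=2kx\x$. So, in the coordinate $w=z/x$, the map acts on this line by $w\mapsto w-2k$. The only base point of $\phi_0$ on the line is $w=l$, and that of $\phi_0^{-1}$ is $w=-l$. Hence $-l-2(\nu-1)k=l$ for some $\nu$ with $1\le\nu\le n$.
\end{proof}

We apply this to a field (A) with $\alpha\ne1$. Its quadratic part has the invariant lines $y=k_jx$, $j=1,2$, where $k_1,k_2$ are the roots of
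\[
(1-\alpha)k^2-c_2k-c_1=0.
\]
In the coordinates $(x,y-k_jx)$, we have $k=k_j$ and $l=c_2+(2\alpha-1)k_j$. If all singular orbits are finite, the lemma gives $c_2=m_jk_j$, where $m_j=2-2\alpha-\nu_j$ and $1\le\nu_j\le\max_in_i$. Since $k_1+k_2=c_2/(1-\alpha)$, we conclude that
\begin{equation}\label{dioph}
c_2\ne0\quad\Longrightarrow\quad m_1m_2\ne0\quad\text{and}\quad\frac1{m_1}+\frac1{m_2}=\frac1{1-\alpha}.
\end{equation}

\section{The classification}

\begin{thm}\label{nec}
If $\lambda_1(\phi)=1$, then $f$ belongs to one of the families (i)--(vi). If it belongs to none of (i)--(iii), then all singular orbits are finite and $Q$ is not radial.
\end{thm}

In the proof we assume that $f$ is not triangular. By Proposition \ref{rho}, we have $\rho\ge1$.

\subsection{The case $Q=\ell^2{\bf v}$}

We have $Q\neq0$, and we choose $x$ so that $\dot x$ has no quadratic term. According as $\ell$ is independent of $x$ or proportional to it, $f$ is affinely equivalent to one of
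\begin{align}
\dot x&=b_1x+b_2y+b_0, & \dot y&=y^2+x\qquad(b_2\ne0),\label{R1}\\
\dot x&=y, & \dot y&=x^2+\beta y+\gamma.\label{R2}
\end{align}
The root $(1,0)$ gives base points $p\ne q$ at infinity. Let $r$ be the point at infinity of the line $\ell=0$. All forms $M_a(r,\cdot)$ are multiples of $\z$, so $r$ is a base point of $\phi$, and likewise of $\phi^{-1}$. It differs from $p$ and $q$.

The scaling limits below show that $\phi$ and $\phi^{-1}$ also have finite base points, $p'$ and $q'$. Since $p_a\ne q_a$ for each root, the numbering is
\[
(p_1,q_1)=(p,q),\qquad(p_2,q_2)=(p',r),\qquad(p_3,q_3)=(r,q').
\]
Thus $n_1\ge2$, $n_2=1$ and $\sigma(2)=3$. If some orbit is infinite, then $\sigma$ has at most one cycle, either $(1)$ or $(2\,3)$. The first gives $\rho\le\frac12$, and the second gives $\rho=4/(1+n_3)$. So $\rho\ge1$ forces one of two alternatives:
\begin{equation}\label{alt}
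\text{all orbits are finite,}\qquad\text{or}\qquad\sigma(3)=2\ \text{ and }\ n_3\le3.
\end{equation}

For \eqref{R1}, use the coordinates $(\ep^2x,\ep y)$. The reduced map is
\[
\phi_0=[x(z-2y):z(y+2x):z(z-2y)],
\]
with base points $[1:0:0]$, $[0:1:0]$ and $(-\frac14,\frac12)$. The finite base point $(-\frac14,-\frac12)$ of $\phi_0^{-1}$ is a regular fixed point of $\phi_0$. Hence $n_3=\infty$, contrary to \eqref{alt}.

For \eqref{R2}, use the coordinates $(\ep^2x,\ep^3y)$. Then $p=[1:-1:0]$, $q=[1:1:0]$, $r=[0:1:0]$, and $\phi$ is given by
\begin{equation}\label{R2map}
\x=\frac{(1-\ep\beta)x+2y+2\ep^4\gamma}{1-\ep\beta-2x},\qquad \y=\x-x-y.
\end{equation}
The reduced map is $\phi_0=[z(x+2y):zy+2x(x+y):z(z-2x)]$. The points $p'$ and $q'$ reduce to $(\frac12,-\frac14)$ and $(\frac12,\frac14)$. Under $\phi_0$ we have
\[
(\tfrac12,\tfrac14)\mapsto[1:1:0]\mapsto[0:1:0].
\]
So the orbit of $q'$ cannot end at $p'$ with $n_3\le3$. By \eqref{alt}, all orbits are finite.

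Blow up $r$. Parametrize the exceptional curve $E$ by $x$, and the line at infinity by $s=y/x$. By \eqref{R2map}, the lifted map exchanges these two curves, according to
\[
s\mapsto x=-s-\tfrac12(1-\ep\beta),\qquad x\mapsto s=x+\tfrac12(1+\ep\beta).
\]
It is regular at all points with finite $x$ or $s$, except at $p$, where $s=-1$. Its square acts by the involution $s\mapsto\ep\beta-s$. The orbit of $q$ starts at $s=1$, so it can be finite only if $\ep\beta-1=-1$. Hence $\beta=0$, and $f$ belongs to (iv).

\subsection{The case $Q\ne\ell^2{\bf v}$}

Now Lemmas \ref{short} and \ref{const} apply. Every orbit of length two lies over a constant root of type (A) or (B).

\smallskip
\noindent\emph{Case 1: an orbit of length two lies over a root $a$ of type {\rm(B)}.}
Put $u=x-\ep y$ and $v=x+\ep y$. The Kahan map becomes $(u,v)\mapsto(v,w)$, where
\begin{equation}\label{recB}
(\xi-\ep v)w+(\xi+\ep v)u=\eta v+4\ep^2c_0,\qquad \xi=1-\ep^2c_1,\quad \eta=2(1+\ep^2c_1).
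\end{equation}
In the homogeneous coordinates $[u:v:z]$, it is
\[
[\,v(\xi z-\ep v):z(\eta v+4\ep^2c_0z)-u(\xi z+\ep v):z(\xi z-\ep v)\,].
\]
Its base points are $p_a=[1:0:0]$, the direction $p'$ of the line $v=-\xi/\ep$ at $p_a$, and one finite point. The base points of the inverse are $q_a=[0:1:0]$, the direction $q'$ of the line $u=\xi/\ep$ at $q_a$, and one finite point.

The finite point has an infinite orbit, by Lemma \ref{limit} with $k=0$ and $l=1$. The orbit $(q_a,p_a)$ contributes $\frac12$ to $\rho$. So $\rho\ge1$ requires $\phi_\bullet(q')=p'$.

Along a line $u=u_0$, we have $w\to u_0-\eta/\ep$ as $v\to\infty$. The condition is therefore $\xi-\eta=-\xi$, that is, $c_1=0$. Thus $f$ belongs to (iii) if $c_0\ne0$, and to (ii) if $c_0=0$.

\smallskip
From now on we exclude Case 1. Every orbit of length two is then a cycle $(q_a,p_a)$, where $a$ is a simple root of type (A) with $\alpha=-1$ and $\gamma=0$. It contributes $\frac12$ to $\rho$. All other orbits have length at least three, so a cycle of $k$ of them contributes at most $k/3$.

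\smallskip
\noindent\emph{Case 2: at least two orbits have length two.}
There are two non-parallel invariant lines, which we take as the axes:
\[
\dot x=x(s_0+s_1x+s_2y),\qquad\dot y=y(t_0+t_1x+t_2y),\qquad s_2t_1\ne0.
\]
For the line $x=0$, the second coordinate in (A) is $y'=s_0+s_1x+s_2y$. On this line,
\[
\dot y'=(y'-s_0)\big(t_0+t_2(y'-s_0)/s_2\big).
\]
So $\alpha=-1$ and $\gamma=0$ mean that $t_2=-s_2$ and $s_0(s_0+t_0)=0$. The other line gives $t_1=-s_1$ and $t_0(s_0+t_0)=0$. Hence $t_0=-s_0$, and $f=(s_0+s_1x+s_2y)J\nabla(xy)$ belongs to (ii).

\smallskip
\noindent\emph{Case 3: exactly one orbit has length two.}
The other two orbits must contribute at least $\frac12$, so both are finite. We have
\[
\dot x=xy,\qquad\dot y=-y^2+\beta y+x(c_0+c_1x+c_2y).
\]
If $c_0=c_1=0$, this field is $y$ times a divergence-free affine field, so it belongs to (ii). Assume that $(c_0,c_1)\ne0$. By Lemma \ref{auto}, $f$ has a nonconstant rational integral $h$.

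We claim that $\beta=0$. Otherwise the origin is an isolated equilibrium with eigenvalues $0$ and $\beta\neq0$. Its formal Poincar\'e--Dulac normal form is
\[
\dot\xi=g_1(\xi),\qquad \dot\eta=\eta g_2(\xi),\qquad 0\ne g_1=O(\xi^2),\quad g_2(0)=\beta.
\]
Expand $h=\sum h_m(\xi)\eta^m$ in $\C((\xi))((\eta))$. Then $g_1h_m'+mg_2h_m=0$ for all $m$. A logarithmic derivative has at most a simple pole, so $h_m=0$ for $m\ne0$. Also $h_0'=0$. Thus $h$ is constant, a contradiction.

If $c_2=0$, then $f$ belongs to (v). Let $c_2\ne0$. By \eqref{dioph}, the nonzero integers $m_j=4-\nu_j\le3$ satisfy $(m_1-2)(m_2-2)=4$. So $\{m_1,m_2\}=\{1,-2\}$, and $c_1=-2k_1k_2=c_2^2$. After rescaling $x$, we have $c_1=c_2=1$.

If $c_0\ne0$, then $(-c_0,0)$ is an equilibrium with eigenvalues $-c_0(1\pm\sqrt5)/2$. Subtracting a constant from $h$ if necessary, we may assume that the lowest order homogeneous part of $h$ at this point is nonconstant. That part is a rational integral of the linearized field. This is impossible, since the ratio of the eigenvalues is irrational. Hence $c_0=0$, and $f$ is the field (vi).

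\smallskip
\noindent\emph{Case 4: no orbit has length two.}
Then $\rho\ge1$ forces $n_1=n_2=n_3=3$.

Suppose first that there is a constant root. By Lemma \ref{const}, $f$ has the form (A) with $\alpha=-\frac12$ and $\beta=0$. If $c_2\ne0$, then \eqref{dioph} gives $1/m_1+1/m_2=\frac23$ with $m_j=3-\nu_j\in\{1,2\}$, which is impossible. So $\dv f=c_2x=0$, and $f$ belongs to (iv).

Suppose finally that there is no constant root. Then $\Delta_0\not\equiv0$, so Lemma \ref{auto} provides a polynomial $P$ of degree at most $3$ with $f\cdot\nabla P=P\dv f$. If $P$ is constant, then $\dv f=0$ and we are done. Otherwise, each factor of $P$ defines an invariant curve. As $f$ has no invariant line, $P$ is irreducible of degree $2$ or $3$.

The form $(f_1\,dy-f_2\,dx)/P$ is closed, so its residue $\kappa$ along $P=0$ is constant. Subtracting $\kappa\,dP/P$ leaves a closed polynomial form $dR$. Therefore
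\[
f=\kappa J\nabla P+PJ\nabla R.
\]
If $R$ is nonconstant, comparison of degrees gives $\deg P=2$ and $\deg R=1$. Then $f\cdot\nabla R=\kappa J\nabla P\cdot\nabla R$ has degree at most one, so $\nabla R$ is a constant root. This is excluded. Hence $f=\kappa J\nabla P$ belongs to (iv).

This proves Theorem \ref{nec}. \qed

\subsection{Proof of Theorem \ref{main}}

The map $\phi_\ep$ depends only on the field $\ep f\in\C^{12}$. Let $U\subset\C^{12}$ be the Zariski open set of fields for which $\ep=1$ is admissible. By Theorem \ref{known}(c), the fields in $U$ with $\lambda_1(\phi_1)=1$ form a closed subset of $U$. Let $N$ bound the degrees of a set of polynomials defining its closure.

Restrict these polynomials to the line $\C f$. It follows that $\phi_\ep$ is integrable either for at most $N$ values of $\ep$, or for all admissible values. In the second case $\lambda_1(\phi)=1$, because $\phi_\ep$ and $\phi$ have the same degree sequence for all $\ep$ outside a countable set. By Theorem \ref{nec}, $f$ is then in the list.

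Conversely, Section \ref{sec:int} exhibits an invariant pencil of $\phi$ for each field in the list. In cases (i)--(iii) it consists of lines or conics. Theorem \ref{known}(a) and the inequality $\deg\phi_\ep^m\le\deg\phi^m$ give integrability for all admissible $\ep$, and at most linear growth in cases (i)--(iii). For the remaining fields, the growth is quadratic by Theorem \ref{nec} and Lemma \ref{auto}. \qed

\section{The integrable cases}\label{sec:int}

\subsection{The cases (i), (ii), (iv) and (vi)}

In case (i), $\x$ is a M\"obius function of $x$, so the pencil of lines $x=\mathrm{const}$ is invariant.

In case (ii), we may assume that $\ell$ is a linear form, since a field with constant $\ell$ is triangular. For $H=\frac12\X^{\rm T}A\X+{\bf b}^{\rm T}\X$, the map has the integral \cite{CMOQ19,PS}
\[
\frac{H-\frac12\ep^2({\bf b}^{\rm T}\operatorname{adj}(A){\bf b})\,\ell^2}{1+\ep^2\det(A)\,\ell^2}.
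\]

In case (iv), it has the integral $H+\frac23\ep\,\nabla H^{\rm T}(I-\ep f')^{-1}f$, by \cite{CMOQ13}.

The field (vi) has the integral $(2y+x)(y-x)^2x^3$. It is the reduced Nahm system with exponents $(1,2,3)$, whose Kahan map preserves a pencil of sextics \cite{PPS,PZ,CMMOQ17,Z}.

\subsection{The case (iii)}

For $c_1=0$, the recurrence \eqref{recB} can be written as
\[
(w-v-\ep vw)-(v-u-\ep uv)=4\ep^2c_0.
\]
In the original coordinates, this means that
\[
h\circ\phi=h+4\ep c_0,\qquad h=2y-x^2+\ep^2y^2.
\]
So $\phi$ preserves the pencil of conics $h=\mathrm{const}$ and acts on its base by a translation.

\subsection{The case (v)}

We use the substitution of \cite{PSZ}, namely $u=(1+\ep y)/x$ and $v=(1-\ep y)/x$. With $\kappa=\ep^2c_0$ and $\mu=2\ep^2c_1$, the Kahan map becomes $(u,v)\mapsto(v,w)$, where
\[
F:=2uw-(v-\kappa)(u+w)+2\kappa v+2\mu=0.
\]
Define
\[
\pi(u)=u^2-2\kappa u-\kappa^2-\mu,\qquad G(u,v)=(u-v)^2-\tfrac43\kappa(u+v)-\tfrac23\kappa^2-\mu.
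\]
Expanding both sides verifies the identity
\[
G(u,v)\pi(w)-G(w,v)\pi(u)=(u-w)\big(v-\tfrac13\kappa\big)F.
\]
Since $G$ is symmetric, $G(u,v)/(\pi(u)\pi(v))$ is an integral. Up to the factor $4\ep^2$, it equals
\[
\frac{x^2\big(y^2-\frac23c_0x-(\frac12c_1+\frac16\ep^2c_0^2)x^2\big)}
{\prod_\pm\big((1\pm\ep y)^2-2\ep^2c_0x(1\pm\ep y)-(\ep^4c_0^2+2\ep^2c_1)x^2\big)}.
\]
For generic parameters, these maps agree after a rescaling of $x$ with the adjusted maps of \cite[Theorem 2]{PSZ} with $b=0$. In that subfamily, therefore, no adjustment of Kahan's method is needed.

\section{Some non-integrable cases}\label{sec:ex}

\begin{cor}\label{test}
Suppose that $f$ is not triangular, has coprime components, and has a complex equilibrium at which $\dv f\ne0$. Then $\phi_\ep$ has positive algebraic entropy, and no nonconstant rational integral, for all but at most $N$ admissible $\ep$.
\end{cor}

\begin{proof}
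A non-triangular field in (ii) has a common factor, and a field in (iii) has no equilibrium. In (iv)--(vi), the divergence vanishes at every equilibrium. Apply Theorems \ref{main} and \ref{known}(a).
\end{proof}

\noindent\emph{Deformed Nahm systems.}
The system
\[
\dot x=2xy,\qquad\dot y=b+2cx+x^2-2y^2
\]
of \cite{PSZ} is not triangular. For $b\ne0$, Corollary \ref{test} applies at the equilibrium $(0,\sqrt{b/2})$. For $b=0$, the system belongs to (v). So its Kahan map is integrable for infinitely many step sizes if and only if $b=0$.

Next, let $f$ have the quadratic part (vi). This part is not triangular, has coprime components and has nonzero divergence, which excludes (i)--(iv). Its three invariant lines have the numbers $\nu=1-l/k$ equal to $2,3,6$, whereas (v) with $c_1\ne0$ has $2,4,4$, and (v) with $c_1=0$ has only two such lines. So $f$ is in the list only if it is a translate of the homogeneous field. This covers all inhomogeneous deformations of the sextic Nahm system, including those of \cite{SST}.

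\smallskip
\noindent\emph{Isochronous centers.}
The quadratic isochronous centers $S_1,\dots,S_4$ have the form
\[
\dot x=-y+b_1x^2+b_3y^2,\qquad\dot y=x(1+b_2y),
\]
where $(b_1,b_2,b_3)$ equals $(1,2,-1)$, $(1,1,0)$, $(-\frac43,-\frac{16}3,0)$, $(\frac{16}3,\frac83,-\frac43)$, respectively. The left eigenvectors of the linear part are $(1,\pm i)$. So such a field is triangular exactly when $b_2=2b_1=-2b_3$, which holds only for $S_1$.

For the other three, the components are coprime, and the equilibria on $y=-1/b_2$ have $x\ne0$ and $\dv f=(2b_1+b_2)x\ne0$. By Corollary \ref{test}, their Kahan maps are non-integrable for all but finitely many step sizes. This confirms the numerical observation of \cite{MP}.

\smallskip
\noindent\emph{Exceptional step sizes.}
The exceptions in Theorem \ref{main} cannot be removed. For $b\ne0$ and small $\delta\ne0$, the field
\[
\dot x=2xy,\qquad\dot y=b+x^2-(2-\delta^2b)y^2
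\]
satisfies the hypotheses of Corollary \ref{test}. Nevertheless, by \cite[Theorem 1]{PSZ}, its Kahan map with step $2\ep=\delta$ has a rational integral.

\end{document}
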